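\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,algorithm,algpseudocode}

\title{Randomised RAMs and tower time: a short proof by pattern matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\minus}{\mathbin{\dot{-}}}
\newcommand{\Bool}{\textit{Bool\/}}
\newcommand{\op}{\textit{op}}
\newcommand{\RAND}{\textit{RAND}}
\newcommand{\Run}{\textit{Run}}
\newcommand{\Extend}{\textit{Extend}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\blank}{{\square}}
\newcommand{\defeq}{\stackrel{\text{def}}{=}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}[thm]
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Simon (1981) asked whether a unit-cost Random Access Machine (RAM) gains power
from an instruction that draws a uniformly random integer below a given bound.
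Brand (2013) settled the question by showing that, with addition, left shift
and bitwise Boolean operations, such a machine recognises in randomised
polynomial time exactly the class PEL of languages decidable in time bounded by
a tower of twos of polynomial height. Adding subtraction, multiplication,
division or right shift does not change the class.

We give a short, self-contained proof of this theorem. The RAM draws one random
text and searches it for one word, a concatenation of computation histories of
a single Turing machine. The occurrences of each history are so far apart that
the next, exponentially wider, history can be matched with two carry
propagations. The search is exact, and the only fact needed from probability is
that a long random text is likely to contain a given word.
\end{abstract}

\section{Introduction}

A unit-cost Random Access Machine (RAM) is charged one step for an operation on
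integers, however long these are. Its power therefore depends heavily on which
operations it has, and it also depends on the form in which it receives
randomness. One random bit per step is of no use to a machine that already
captures PSPACE, since polynomially many bits can be enumerated in polynomial
space. Simon \cite{Simon} proposed a stronger source, the instruction
$\RAND(y)$, which returns an integer chosen uniformly from $[0,y)$. Whether this
instruction helps was open until Brand \cite{BrandRP} determined the power of
the resulting machines. The purpose of this paper is to give a simpler proof of
Brand's theorem.

We first recall the model. A $\text{RAM}[\op]$ has registers holding
nonnegative integers, direct and indirect addressing, the constants $0$ and $1$,
conditional jumps on equality, and the operations in $\op$. Every instruction
takes one step. The input is one integer $x$, of bit-length $n$, and all
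registers other than the input register start at zero. The operations
considered are addition, multiplication, natural subtraction
$a\minus b=\max(a-b,0)$, integer division $a\div b$, exact division $a/b$
(defined only when $b$ divides $a$), the shifts $a\leftarrow b=a2^b$ and
$a\rightarrow b=\lfloor a/2^b\rfloor$, and the set $\Bool$ of bitwise Boolean
operations. The negation $\lnot a$ flips the bits of $a$ from position $0$
through its leading $1$. Assignment is written ``$\Leftarrow$''.

The class $\text{P-RAM}[\op]$ consists of the languages decided by such a
machine in time polynomial in $n$. A language $L$ is in $\text{RP-RAM}[\op]$ if
there is a $\text{RAM}[\op]$ with $\RAND$ that halts in polynomial time on
every run, never accepts an input outside $L$, and accepts each input in $L$
with probability at least $1/2$.

\begin{defi}[PEL]
Let $m_0=1$ and $m_{k+1}=2^{m_k}$, so that $m_k={}^{k}2$ is a tower of $k$
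twos. A language is in PEL if, for some polynomial $p$, a deterministic Turing
machine (TM) decides it in space $m_{p(n)}$.
\end{defi}

Bounding time instead of space gives the same class, because a halting
computation in space $s\ge n$ takes $2^{O(s)}$ steps. In the following
statement, each bracketed operation may be included or omitted.

\begin{thm}[Brand \cite{BrandRP}]\label{T:main}
\[
\text{RP-RAM}[+,[\minus],[\times],[\div],\leftarrow,[\rightarrow],\Bool]
=\text{PEL}.
\]
\end{thm}

To see how this answers Simon's question, compare it with two results on
deterministic machines, neither of which is used in our proof:
\begin{align*}
\text{P-RAM}[+,[\minus],[\times],\leftarrow,[\rightarrow],\Bool]
&=\text{PSPACE} &&\text{\cite{SimonSzegedy,BrandALN},}\\
\text{P-RAM}[+,[\minus],[\times],/,[\div],\leftarrow,[\rightarrow],\Bool]
&=\text{PEL} &&\text{\cite{BrandALN}.}
\end{align*}
Since $\text{PSPACE}\ne\text{PEL}$ by the space hierarchy theorem, $\RAND$
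strictly increases the power of the machines in the first line. By
Lemma~\ref{L:upper} below, it adds nothing to those in the second.

Our proof keeps several ideas from earlier work. Testing many candidate
computations at once inside one integer goes back to Simon \cite{Simon}. From
Brand \cite{BrandRP} we take the plan of finding a computation among random
bits, the use of counting to make a set of marked positions exponentially
sparser, the use of a carry to check a whole interval, and the size estimate
behind the upper bound. Letting the computations of one level serve as a
yardstick for the next is the method of Meyer \cite{Meyer} and Stockmeyer
\cite{Stockmeyer} for non-elementary lower bounds. Our two matching primitives
are the shift-and step of Baeza-Yates and Gonnet \cite{BYG} and a variant of
the \emph{MatchStar} operation of Cameron et al.\ \cite{Cameron}.

The simplification lies in how these are combined. The proof in \cite{BrandRP}
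has one procedure for thinning out marked positions and another for verifying
tableaux. Both rest on element-wise arithmetic in packed arrays, which in turn
requires simulating subtraction and right shift. That proof also uses an outer
doubling loop with an error budget, and a reduction from $\RAND(y)$ to
$\RAND(2^k)$. Here a single six-line procedure does both the thinning and the
verification, directly in the smallest instruction set, and none of the other
components is needed. Its output has an exact description, as the set of
places where a certain word ends. Soundness and completeness are both read off
from this description.

Theorem~\ref{T:main} follows, for every choice of optional operations, from two
inclusions. After setting up our tools in Section~\ref{S:prelim}, we prove in
Section~\ref{S:lower}

\begin{lem}\label{L:lower}
$\text{PEL}\subseteq\text{RP-RAM}[+,\leftarrow,\Bool]$.
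\end{lem}

Section~\ref{S:upper} then proves

\begin{lem}\label{L:upper}
$\text{RP-RAM}[+,\minus,\times,/,\div,\leftarrow,\rightarrow,\Bool]
\subseteq\text{PEL}$.
\end{lem}

Section~\ref{S:additional} treats other acceptance criteria, and
Section~\ref{S:conclusions} concludes.

\section{Preliminaries}\label{S:prelim}

Until the end of Section~\ref{S:lower}, the only operations available are $+$,
$\leftarrow$, $\Bool$ and $\RAND$.

\subsection{Sets and carries}

We identify a nonnegative integer with the set of positions of its $1$ bits.
Then $\land$, $\lor$ and $\oplus$ are intersection, union and symmetric
difference, and $A\leftarrow d$ is the translate of $A$ by $d$. We also have
$A\setminus B=A\oplus(A\land B)$ and $[0,N)=\lnot(1\leftarrow N)$. Define
\[
\Run(A,B)\defeq\{\,j:\ [i,j)\subseteq B\text{ for some }i\in A
\text{ with }i<j\,\}.
\]

\begin{lem}\label{L:run}
$\Run(A,B)=((A\land B)+B)\oplus(A\land B)\oplus B$. In particular, $\Run$ is
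computable in constant time.
\end{lem}

\begin{proof}
The right-hand side is the set of positions that receive a carry in the
addition of $A\land B$ and $B$. Position $0$ receives none. Position $j+1$
receives one exactly when $j\in B$ and, in addition, $j$ is in $A$ or receives
a carry. Membership in $\Run(A,B)$ satisfies the same recursion.
\end{proof}

\subsection{Texts and patterns}

A \emph{text} $r=r_0r_1\cdots r_{N-1}$ over a fixed alphabet $\Sigma$ is stored
as the $|\Sigma|$ integers $P_a=\{i:r_i=a\}$. For $A\subseteq[0,N]$ and a word
$u$, let
\[
A\cdot u\defeq\{\,i+|u|:\ i\in A\text{ and }u\text{ occurs in }r
\text{ starting at position }i\,\}.
\]
If $u$ is infinite, we set $A\cdot u=\emptyset$. For finite words $u,v$ and a
letter $a$,
\begin{equation}\label{Eq:letter}
(A\cdot u)\cdot v=A\cdot(uv),\qquad A\cdot a=(A\land P_a)\leftarrow 1.
\end{equation}
So an explicitly given word can be matched at a constant cost per letter. To
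match much longer words, we need the starting positions to be far apart.

\begin{defi}[Sparseness]
A set is \emph{$m$-sparse} if any two distinct elements of it differ by at
least $m$.
\end{defi}

\begin{lem}\label{L:sparse}
\leavevmode
\begin{enumerate}
\item[(a)] If $A$ is $m$-sparse, with $m\ge1$, then
$A\cdot a^m=(A\leftarrow m)\land\Run(A,P_a)$ for every letter $a$.
\item[(b)] If the last letter of $u$ appears nowhere else in $u$, then
$A\cdot u$ is $|u|$-sparse for every $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The inclusion from left to right is immediate. If $j$ is in the right-hand
side, then $j-m\in A$, and $[i,j)\subseteq P_a$ for some $i\in A$ with $i<j$.
By sparseness, $A$ has no element strictly between $j-m$ and $j$. Hence
$i\le j-m$, and so $[j-m,j)\subseteq P_a$.

(b) If two occurrences of $u$ overlapped, the last letter of the earlier one
would lie at a non-final place of the later one.
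\end{proof}

\subsection{Computation histories}\label{SS:histories}

Fix $L\in\text{PEL}$ and a one-tape TM $\mathcal D$ that decides $L$ in the
first $m_{p(n)}$ cells of a one-sided tape. We may assume that $p$ has
nonnegative integer coefficients and that $p(n)\ge n$. We identify $x$ with its
$n$-bit binary expansion, least significant bit first.

Let $\mathcal M$ be the following deterministic TM. It starts in state $q_0$ on
the left end of a tape $\lend\,x\,\blank^m\,\rend$, where $\blank$ is the blank
and $m\ge1$, and it never overwrites or passes the two end markers. It first
counts through all $2^m$ binary strings in the blank cells, and erases them.
It then runs $\mathcal D$ on $x$ between the markers. If $\mathcal D$ accepts
or runs out of room, $\mathcal M$ returns to $\lend$ and enters its halting
state $q_h$. If $\mathcal D$ rejects, $\mathcal M$ loops forever. Thus:
\begin{enumerate}
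\item[(M1)] $\mathcal M$ never halts in fewer than $2^m$ steps.
\item[(M2)] If $x\in L$, then $\mathcal M$ halts for every $m$.
\item[(M3)] If $x\notin L$, then $\mathcal M$ does not halt for $m=m_{p(n)}$.
\end{enumerate}

Write a configuration of $\mathcal M$ as a word of length $w=n+m+2$, in which
the scanned symbol $a$ is replaced by the pair $(q,a)$, where $q$ is the state.
Let $\Sigma$ contain the tape symbols, these pairs and a separator $\#$, padded
with unused letters so that $|\Sigma|=2^c$. The letter $h=(q_h,\lend)$ appears
exactly in the halting configurations.

\begin{defi}[History]
Let $C_t$ be the configuration after $t$ steps, a halting configuration being
repeated forever. The \emph{history} of $\mathcal M$, for given $x$ and $m$, is
the infinite word
\[
s_0s_1s_2\cdots=\#\,C_0\,\#\,C_1\,\#\,C_2\cdots.
\]
We write $T_m$ for its prefix up to and including the first $h$. If
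$\mathcal M$ does not halt, $T_m$ is the whole history.
\end{defi}

The first $w+2$ letters of the history form the \emph{seed}
\[
\sigma_m=\#\,(q_0,\lend)\,x\,\blank^m\,\rend\,\#.
\]
The next content of a cell is determined by its present content and that of its
two neighbours, and corresponding cells of successive configurations are $w+1$
letters apart. Hence, as usual (see, e.g., \cite{MeyerStockmeyer}), there is a
function $f:\Sigma^3\to\Sigma$, depending only on $\mathcal M$ and mapping every
triple with middle letter $\#$ to $\#$, such that
\begin{equation}\label{Eq:rule}
s_i=f(s_{i-w-2},\,s_{i-w-1},\,s_{i-w})\qquad\text{for all }i\ge w+2.
\end{equation}

If $\mathcal M$ halts after exactly $t$ steps, then $|T_m|=t(w+1)+2$. We have
$t\ge2^m$ by (M1), and $t+1\le|\Sigma|^w$ because $C_0,\dots,C_t$ are distinct.
A finite $T_m$ therefore satisfies
\begin{equation}\label{Eq:length}
2^m\le|T_m|\le(w+1)\,|\Sigma|^w.
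\end{equation}

\section{$\text{PEL}\subseteq\text{RP-RAM}$}\label{S:lower}

We show that an $m$-sparse set of starting positions lets the RAM match $T_m$,
and that the resulting set is $2^m$-sparse. Repeating this step climbs the
tower.

\subsection{Matching one history}

Algorithm~\ref{A:extend} has access to $x$, $n$ and the sets $P_a$.

\begin{algorithm}[ht]
\caption{$\Extend(A,m)$: computing $A\cdot T_m$ for an $m$-sparse $A$}
\label{A:extend}
\begin{algorithmic}[1]
\State $B\Leftarrow A\cdot\bigl(\#\,(q_0,\lend)\,x\bigr)$\label{St:input}
\Comment Letter by letter, using \eqref{Eq:letter}.
\State $B\Leftarrow(B\leftarrow m)\land\Run(B,P_\blank)$\label{St:blanks}
\State $B\Leftarrow B\cdot(\rend\,\#)$\label{St:seed}
\State $w\Leftarrow n+m+2$
\State $G\Leftarrow\displaystyle\bigvee_{\alpha,\beta,\gamma\in\Sigma}
\Bigl((P_\alpha\leftarrow(w+2))\land(P_\beta\leftarrow(w+1))\land
(P_\gamma\leftarrow w)\land P_{f(\alpha,\beta,\gamma)}\Bigr)$
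\State \Return
$\bigl(\Run(B,G\setminus P_h)\land G\land P_h\bigr)\leftarrow1$
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{L:extend}
For every text, every $m\ge1$ and every $m$-sparse $A\subseteq[0,N]$,
$\Extend(A,m)$ returns $A\cdot T_m$ in $O(n+1)$ steps. This set is
$2^m$-sparse.
\end{lem}

\begin{proof}
To read the bits of $x$ in order, start with $y=x$ and $e=1$. While $y\ne0$,
test whether $y\land e=0$, and then set $y\Leftarrow y\setminus e$ and
$e\Leftarrow e+e$. Step~\ref{St:input} thus takes $O(n+1)$ time. Every other
step takes constant time, because $\Sigma$ is fixed.

After Step~\ref{St:input}, $B$ is contained in a translate of $A$, so it is
$m$-sparse. By Lemma~\ref{L:sparse}(a), Step~\ref{St:blanks} replaces $B$ with
$B\cdot\blank^m$. After Step~\ref{St:seed}, therefore, $B=A\cdot\sigma_m$.

The set $G$ consists of the positions $j\in[w+2,N)$ at which the text obeys
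the rule \eqref{Eq:rule}, that is, $r_j=f(r_{j-w-2},r_{j-w-1},r_{j-w})$. If
$i\in B$, then the seed occupies positions $[i-w-2,i)$. The seed and the rule
determine the history, so induction on $j\ge i$ gives
\begin{equation}\label{Eq:prefix}
[i,j]\subseteq G\iff r_{i-w-2}\cdots r_j\text{ is a prefix of the history}.
\end{equation}

The output contains $j+1$ exactly when there is an $i\in B$ with $i<j$ such
that $[i,j]\subseteq G$ and the first $h$ in $r_i\cdots r_j$ is $r_j$. By (M1),
neither $C_0$ nor $C_1$ is halting, so the history has no $h$ in the seed or
immediately after it. In view of \eqref{Eq:prefix}, the condition on $i$ and
$j$ therefore says precisely that $r_{i-w-2}\cdots r_j=T_m$. As $i$ ranges over
$B$, the position $i-w-2$ ranges over the elements of $A$ at which the seed
occurs. Hence the output is $A\cdot T_m$.

If $T_m$ is infinite, this set is empty. Otherwise it is $2^m$-sparse by
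Lemma~\ref{L:sparse}(b) and \eqref{Eq:length}.
\end{proof}

\subsection{Completing the proof}

The full program is Algorithm~\ref{A:main}.

\begin{algorithm}[ht]
\caption{An RP-RAM program for $L$}
\label{A:main}
\begin{algorithmic}[1]
\State $K\Leftarrow p(n)$; \ $N\Leftarrow 2^{2^{(5c+4)m_K}}$\label{St:N}
\State Draw a uniformly random text $r\in\Sigma^N$.\label{St:text}
\State $A\Leftarrow[0,N)$; \ $m\Leftarrow1$
\For{$k=0,\dots,K$}
\State $A\Leftarrow\Extend(A,m)$; \ $m\Leftarrow(1\leftarrow m)$
\EndFor
\State Accept if $A\ne0$, and reject otherwise.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{L:lower}]
In Step~\ref{St:N}, we obtain $n$ by reading the bits of $x$, and $p(n)$ by
repeated addition. Then $m_K$ takes $K$ shifts, and $N$ a constant number of
further additions and shifts. For Step~\ref{St:text}, identify $\Sigma$ with
$\{0,1\}^c$ and draw $R_1,\dots,R_c$ by $c$ calls to $\RAND(1\leftarrow N)$.
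The letter $r_i$ consists of the bits of $R_1,\dots,R_c$ at position $i$. Thus
$P_a$ is the intersection of $c$ sets, the $j$th being $R_j$ or
$[0,N)\setminus R_j$ according to the $j$th bit of $a$. With
Lemma~\ref{L:extend}, this shows that every run takes polynomial time.

The initial set $[0,N)$ is $1$-sparse. By Lemma~\ref{L:extend} and induction,
round $k$ begins with $m=m_k$ and an $m_k$-sparse set $A$, and replaces $A$
with $A\cdot T_{m_k}$. So the program accepts if and only if all of
$T_{m_0},\dots,T_{m_K}$ are finite and the text contains the word
\[
W=T_{m_0}T_{m_1}\cdots T_{m_K}.
\]

If $x\notin L$, then $T_{m_K}$ is infinite by (M3), and the program rejects on
every text.

If $x\in L$, then $W$ is finite by (M2). Let $\ell=|W|$. Since
$n\le K\le m_K$, we have $w\le4m_K$ in every round, and \eqref{Eq:length} gives
\[
\ell\le(m_K+1)(4m_K+1)\,2^{4cm_K}\le2^{(4c+4)m_K},
\qquad\text{so}\qquad
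\ell\,|\Sigma|^\ell\le2^{(c+1)\ell}\le N.
\]
The text thus has at least $|\Sigma|^\ell$ disjoint blocks of length $\ell$.
Each of them equals $W$ independently with probability $|\Sigma|^{-\ell}$, so
the probability of rejection is at most
\[
\bigl(1-|\Sigma|^{-\ell}\bigr)^{|\Sigma|^\ell}\le\mathrm{e}^{-1}<1/2.\qedhere
\]
\end{proof}

\section{$\text{RP-RAM}\subseteq\text{PEL}$}\label{S:upper}

\begin{proof}[Proof of Lemma~\ref{L:upper}]
Consider an RP-RAM that halts within $q(n)$ steps, where $q$ is a polynomial.
If all registers are at most $v$, with $v\ge2$, then any one instruction,
including $\RAND$, produces a value of at most $v2^v\le2^{2^v}$. Initially all
registers are at most $m_{n+1}$. Hence every value in every run is at most
\[
V=m_{n+1+2q(n)}.
\]
Every address used is such a value or is fixed in the program, and at most
$q(n)+1$ registers are nonzero. A state of the RAM can therefore be stored, and
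advanced by one step, in space polynomial in $V$.

The runs on input $x$ form a tree of depth at most $q(n)\le V$, in which a call
to $\RAND(y)$ has $y\le V$ children. A TM can traverse this tree depth-first in
space polynomial in $V$, which is a PEL bound. Every run has positive
probability, so by the RP criteria $x$ is in the language exactly when the
traversal finds an accepting run.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Additional results}\label{S:additional}

The same arguments apply to two other acceptance criteria. Let BPP-RAM denote
polynomial time with error probability at most $1/3$ on every input. Let
ZPP-RAM denote polynomial time with no errors, the machine being allowed to
give no answer with probability at most $1/2$. The BPP part of the following
statement is also in \cite{BrandRP}.

\begin{cor}
For each operation set $\op$ of Theorem~\ref{T:main},
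\[
\text{ZPP-RAM}[\op]=\text{BPP-RAM}[\op]=\text{PEL}.
\]
\end{cor}

\begin{proof}
PEL is closed under complement. Given $L\in\text{PEL}$, run
Algorithm~\ref{A:main} for both $L$ and its complement. Only the correct one
can accept, and it does so with probability above $1/2$. Hence
$\text{PEL}\subseteq\text{ZPP-RAM}[\op]$. Running a zero-error machine twice,
and rejecting if neither run answers, gives error at most $1/4$, so
$\text{ZPP-RAM}[\op]\subseteq\text{BPP-RAM}[\op]$.

Finally, the traversal in Section~\ref{S:upper} can add up the probabilities of
the accepting runs exactly. Each is an integer multiple of $(V!)^{-q(n)}$, so
space polynomial in $V$ still suffices. Comparing the sum with $1/2$ shows that
$\text{BPP-RAM}[\op]\subseteq\text{PEL}$.
\end{proof}

Brand also states a version of the theorem for arbitrary time bounds, including
sublinear ones. Algorithm~\ref{A:extend} reads its input bit by bit, and we do
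not address that refinement.

\section{Conclusions}\label{S:conclusions}

A carry can certify that an interval is free of errors, but it does not measure
the interval. A shift measures a distance, but it does not inspect what lies in
between. When the starting positions are sparse, the two together match a long
block of blanks exactly, and hence match a computation on a tape of that
length. The ends of these computations are exponentially sparser than the
starting positions were. Iterating this observation gives the whole lower
bound, and randomness is needed only to supply a text that contains the word
being sought.

\begin{thebibliography}{9}

\bibitem{BYG}
R.~Baeza-Yates and G.~H. Gonnet.
\newblock A new approach to text searching.
\newblock {\em Communications of the ACM}, 35(10):74--82, 1992.

\bibitem{BrandALN}
M.~Brand.
\newblock Computing with and without arbitrary large numbers.
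\newblock arXiv:1305.5713, 2013.

\bibitem{BrandRP}
M.~Brand.
\newblock The RAM equivalent of P vs.\ RP.
\newblock arXiv:1306.0400, 2013.
\newblock A journal version appeared under the title \emph{P-RAM vs.\ RP-RAM};
our comparisons refer to the arXiv text.

\bibitem{Cameron}
R.~D. Cameron, T.~C. Shermer, A.~Shriraman, K.~S. Herdy, D.~Lin, B.~R. Hull and
M.~Lin.
\newblock Bitwise data parallelism in regular expression matching.
\newblock In {\em Proc.\ 23rd International Conference on Parallel
Architectures and Compilation Techniques}, 2014.

\bibitem{Meyer}
A.~R. Meyer.
\newblock Weak monadic second order theory of successor is not
elementary-recursive.
\newblock In {\em Logic Colloquium}, Lecture Notes in Mathematics 453.
Springer, 1975.

\bibitem{MeyerStockmeyer}
A.~R. Meyer and L.~J. Stockmeyer.
\newblock The equivalence problem for regular expressions with squaring
requires exponential space.
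\newblock In {\em Proc.\ 13th Annual Symposium on Switching and Automata
Theory}, 1972.

\bibitem{Simon}
J.~Simon.
\newblock Division in idealized unit cost RAMs.
\newblock {\em Journal of Computer and System Sciences}, 22(3):421--441, 1981.

\bibitem{SimonSzegedy}
J.~Simon and M.~Szegedy.
\newblock On the complexity of RAM with various operation sets.
\newblock In {\em Proc.\ 24th Annual ACM Symposium on Theory of Computing},
1992.

\bibitem{Stockmeyer}
L.~J. Stockmeyer.
\newblock {\em The Complexity of Decision Problems in Automata Theory and
Logic}.
\newblock PhD thesis, MIT, 1974.

\end{thebibliography}

\end{document}
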